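\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tmax}[1]{\theta^{(#1,\max)}_{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the tail asymptotics for\\ a two dimensional reflecting random walk\\ with unbounded upward jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a reflecting random walk on the quadrant which approaches each axis by at most one unit per step, but can jump away from it by any amount. Kobayashi and Miyazawa found the convergence domain of the moment generating function of its stationary distribution, and the tail decay rates along the axes and for the marginals in all directions. We reprove these theorems, including their exact asymptotics, from one drift inequality, the law of large numbers and the renewal theorem on the line. Two hypotheses of the original exact asymptotics turn out to be superfluous. We also make explicit a finiteness condition on the boundary jumps which the original proof uses tacitly, and show that it is necessary.
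\end{abstract}

\noindent{\bf AMS classification:} Primary 60K25; Secondary 60F10, 60G50, 60K05

\noindent{\bf Keywords:} reflecting random walk, stationary distribution, decay rate, Lyapunov function, change of measure, renewal theorem

\section{Introduction}

The subject of this paper is the double $M/G/1$-type process. It is a Markov chain on $\Z_+^2$ with one jump law in the interior, one on each half axis and one at the origin. A coordinate decreases by at most one in a step, while its increases may be unbounded. A typical example is a two node queueing network with batch arrivals. If $L=(L_1,L_2)$ has the stationary distribution, the problem is to find how fast $P(c_1L_1+c_2L_2\ge x)$ and $P(L_1\ge n,L_2=i)$ tend to zero.

Borovkov and Mogul'ski\u{\i} \cite{BM} developed a large deviation theory for such chains, and Miyazawa \cite{M09} described the decay rates geometrically for nearest neighbor jumps. For unbounded upward jumps the problem was solved by Kobayashi and Miyazawa in Theorems 3.1--3.3 of \cite{KM} (we use the numbering of the arXiv version). Their proof has four main components.
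\begin{itemize}
\item[(a)] A stationary inequality, which is iterated up to a fixed point.
\item[(b)] A local form of Cram\'er's theorem, combined with a permutation argument from \cite{BM}.
\item[(c)] Markov additive processes with infinitely many background states. This involves the limit theorems of \cite{KMZ,MZ}, the Wiener--Hopf factorization of \cite{MZw}, and a Markov renewal theorem for a transient background.
\item[(d)] Inversion theorems of complex analysis.
\end{itemize}
Among later works, those of Miyazawa \cite{M15} and Ozawa \cite{O} treat Markov modulated nearest neighbor walks by matrix methods. The closest is that of Ignatiouk-Robert \cite{IR}, who obtains the convergence domain for the present model, together with much finer local asymptotics. She uses Lyapunov functions on a part of the domain, and then analytic continuation and singularity analysis over a classification of the parameters into eight regions.

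We give a proof which needs neither (a)--(d) nor analytic continuation. All upper bounds come from one Lyapunov function, a sum of three exponentials. For the lower bounds we tilt the jumps and observe the tilted walk at times at which it becomes an ordinary random walk on the line. One short consequence of the renewal theorem, applied three times, then gives the lower bounds and the exact asymptotics together. The one remaining case follows from the law of large numbers.

The tools are known. The use of Lyapunov functions for the convergence domain is taken from \cite{IR}, and a single exponential serves in \cite{MSK} under stronger drift assumptions. The combination of a last exit decomposition, tilting and renewal theory is the method of McDonald \cite{McD}, and our Lemma~\ref{lem:jitter} is his argument in an elementary form. The distinction between jitter, cascade and bridge paths is due to Foley and McDonald \cite{FM1,FM2}. Adan, Foley and McDonald \cite{AFM} analyze cascades through a process started at the rare event. Our contribution is the reduction of the cascade to a scalar ladder walk (Lemma~\ref{lem:cascade}), which replaces the hardest part of (c), and the observation that these tools suffice for all three theorems.

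The paper has five sections. Section~\ref{sec:model} describes the model, and Section~\ref{sec:main} states the theorems and compares their hypotheses with those of \cite{KM}. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:end} some remarks. Three lemmas of plane geometry are verified in Appendix~\ref{app:geo}. Appendix~\ref{app:nec}, on which the proofs do not depend, shows that our finiteness conditions cannot be dropped.

\section{Double $M/G/1$-type process}
\label{sec:model}

Inequalities between vectors, strict or not, are read in each coordinate. Split $S=\Z_+^2$ into
\[
S_0=\{0\},\quad S_1=\{(n,0);n\ge1\},\quad S_2=\{(0,n);n\ge1\},\quad S_+=\{x\in S;x>0\}.
\]
Let $\{L(\ell)\}$ be the Markov chain on $S$ whose jump from a point of $S_j$ is distributed as $X^{(j)}$, for $j=0,1,2,+$. Here $X^{(+)}\ge(-1,-1)$, $X^{(1)}\ge(-1,0)$, $X^{(2)}\ge(0,-1)$ and $X^{(0)}\ge0$. We write $p(x,y)$ for the transition probabilities, and put
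\[
\gamma(\theta)=E e^{\br{\theta,X^{(+)}}},\qquad \gamma_j(\theta)=E e^{\br{\theta,X^{(j)}}},\quad j=0,1,2.
\]
The assumptions of \cite{KM} are as follows.
\begin{itemize}
\item[(i)] The random walk on $\Z^2$ with jump $X^{(+)}$ is irreducible and aperiodic.
\item[(ii)] So is the chain $\{L(\ell)\}$ on $S$.
\item[(iii)] If $\theta$ has a positive coordinate, each of $\gamma,\gamma_0,\gamma_1,\gamma_2$ takes a value in $(1,\infty)$ somewhere on the ray $\{t\theta;t>0\}$.
\item[(iv)] $EX^{(+)}\ne0$.
\end{itemize}

\subsection{Stability condition}

Let $m=EX^{(+)}$ and $m^{(k)}=EX^{(k)}$. Condition (iii) for the two unit vectors gives $m^{(1)}_2>0$ and $m^{(2)}_1>0$. Put
\[
d_1=m_1m^{(1)}_2-m_2m^{(1)}_1,\qquad d_2=m_2m^{(2)}_1-m_1m^{(2)}_2 .
\]
The stability condition of \cite{FMM,KM} then says that one of the following holds.
\begin{itemize}
\item[(I)] $m_1<0$, $m_2<0$, $d_1<0$ and $d_2<0$.
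\item[(II)] $m_1\ge0$, $m_2<0$ and $d_1<0$.
\item[(III)] $m_1<0$, $m_2\ge0$ and $d_2<0$.
\end{itemize}
We assume (i)--(iv) and this condition throughout. The chain has a stationary distribution $\nu$ (see \cite[Theorem 3.3.1]{FMM}, or Remark~\ref{rem:exist}), and $\nu$ is positive everywhere by (ii). Let $L$ have distribution $\nu$.

\subsection{Moment generating functions and convexity}

Define
\[
\varphi(\theta)=Ee^{\br{\theta,L}},\qquad \varphi_j(\theta)=E(e^{\br{\theta,L}};L\in S_j),\quad j=0,1,2,+ .
\]
For $k=1,2$, the function $\varphi_k$ depends only on $\theta_k$, and we also write $\varphi_k(\theta_k)$. The convergence domain $\D$ is the interior of the convex set $\{\varphi<\infty\}$.

Let $\Gamma=\{\gamma<1\}$ and $\Gamma_k=\{\gamma_k<1\}$, and let $\tmax{k}=\sup\{\theta_k;\theta\in\Gamma\}$. Denote the smallest and the largest root $s$ of $\gamma(t,s)=1$ by $\ul\xi_2(t)$ and $\ol\xi_2(t)$. Define $\ul\xi_1$ and $\ol\xi_1$ by exchanging the coordinates. We record four elementary facts.

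\begin{itemize}
\item[(2a)] Each of $\gamma,\gamma_1,\gamma_2$ is finite, hence smooth, near every point where it is at most one. Indeed, the jumps are bounded below, so by (iii) the function is finite on $\{\theta<(\epsilon,\epsilon)\}$ for some $\epsilon>0$. Any other such point lies, by (iii) and convexity, strictly between $0$ and a point of finiteness. In particular, $\Gamma$ and $\Gamma_k$ are open convex sets.

\item[(2b)] By (i), $P(\br{u,X^{(+)}}>0)>0$ for all $u\neq0$, so $\gamma$ is strictly convex and $\Gamma$ is bounded. Since some $m_k$ is negative, $\Gamma$ contains a positive vector. Thus $\ol\Gamma=\{\gamma\le1\}$ is compact, and $\nabla\gamma\ne0$ is its outer normal on $\partial\Gamma=\{\gamma=1\}$.

\item[(2c)] Since $\gamma(0)=\gamma_k(0)=1$, convexity gives $\br{\theta,\nabla\gamma(\theta)}>0$ for $\theta\in\partial\Gamma\setminus\{0\}$, and $\br{\theta,\nabla\gamma_k(\theta)}\ge0$ if $\gamma_k(\theta)=1$.

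\item[(2d)] On $[0,\tmax1]$ the function $\ul\xi_2$ is convex and continuous, with $\ul\xi_2(0)\le0$ and $\partial_2\gamma(t,\ul\xi_2(t))\le0$. For $0<t<\tmax1$ the last inequality is strict, so the points slightly above $(t,\ul\xi_2(t))$ belong to $\Gamma$.
\end{itemize}
The assumptions are symmetric in the two coordinates. Hence (2d) and all lemmas below remain true when the coordinates are exchanged.

\section{Convergence domain and main results}
\label{sec:main}

Define two points $a,b\in\partial\Gamma$ by
\[
a_1=\sup\{\theta_1;\theta\in\Gamma\cap\Gamma_1\},\quad a_2=\ul\xi_2(a_1),\qquad
b_2=\sup\{\theta_2;\theta\in\Gamma\cap\Gamma_2\},\quad b_1=\ul\xi_1(b_2).
\]
They are called $\theta^{(1,{\rm c})}$ and $\theta^{(2,{\rm c})}$ in \cite{KM}. The three lemmas of this section are proved in Appendix~\ref{app:geo}.

\begin{lemma}
\label{lem:a}
We have $a_1>0$, and $a$ is the rightmost point of the closure of $\Gamma\cap\Gamma_1$. If $a_1<\tmax1$, then $\gamma_1(a)=1$.
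\end{lemma}

As in \cite{M09,KM}, we distinguish three configurations and define $\tau$ accordingly:
\[
\begin{array}{lll}
\mbox{(D1)}& b_1<a_1 \mbox{ and } a_2<b_2,\qquad & \tau=(a_1,b_2),\\[2pt]
\mbox{(D2)}& b\le a, & \tau=(\ol\xi_1(b_2),b_2),\\[2pt]
\mbox{(D3)}& a\le b, & \tau=(a_1,\ol\xi_2(a_1)).
\end{array}
\]

\begin{lemma}
\label{lem:tau}
{\rm(a)} Exactly one of {\rm(D1)--(D3)} holds. In case {\rm(D2)},
\[
\max(0,b_1)<\tau_1\le a_1,\qquad \tau_2=\ul\xi_2(\tau_1),\qquad \partial_1\gamma(\tau)>0,\qquad b_2<\tmax2 .
\]
{\rm(b)} In all cases, for $k=1,2$ and $0<t<\tau_k$, there is $\eta\in\Gamma\cap\Gamma_k$ with $\eta_k=t$ and $\eta<\tau$.
\end{lemma}

The candidate for the convergence domain is
\[
\D_0=\{\theta\in\Gamma_{\max};\theta<\tau\},\qquad\mbox{where}\quad \Gamma_{\max}=\{\theta;\theta<\eta\mbox{ for some }\eta\in\Gamma\}.
\]
This set is open, and it contains $0$ by (2b) and $\tau>0$.

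\begin{lemma}
\label{lem:D0}
{\rm(a)} For each $\theta\in\D_0$ there is $\eta\in\Gamma$ with $\theta<\eta<\tau$.

\noindent{\rm(b)} If $\theta$ is a boundary point of $\D_0$, then either $\theta_k=\tau_k$ for some $k$, or else $\theta<\tau$, $\theta\in\partial\Gamma$ and $\nabla\gamma(\theta)>0$.
\end{lemma}

Stationarity gives $\varphi(\theta)\ge\nu(x)e^{\br{\theta,x}}\gamma_j(\theta)$ for $x\in S_j$. Hence the identity $\D=\D_0$ asserted in \cite{KM} can only hold if
\begin{itemize}
\item[(v)] $\gamma_0,\gamma_1,\gamma_2$ are finite on $\D_0$.
\end{itemize}

A unit vector $c\ge0$ is called a direction. For a direction $c$, let
\[
\alpha_c=\sup\{x\ge0;xc\in\D_0\}\in(0,\infty),
\]
and let $G_c$ be the closure of $c_1\Z+c_2\Z$. By (i), $G_c=\delta\Z$ if $\br{c,X^{(+)}}$ is arithmetic with span $\delta$, and $G_c=\R$ otherwise.

\begin{theorem}
\label{thm:domain}
Assume {\rm(i)--(v)} and stability. Then $\D=\D_0$, and $\tau_k=\sup\{t\ge0;\varphi_k(t)<\infty\}$ for $k=1,2$.
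\end{theorem}

\begin{theorem}
\label{thm:axis}
Under the same assumptions, for every $i\in\Z_+$,
\begin{equation}
\label{eq:axis}
\lim_{n\to\infty}\frac1n\log P(L_1\ge n,L_2=i)=-\tau_1 .
\end{equation}
If $\tau_1\ne\tmax1$, then
\begin{equation}
\label{eq:axis-low}
\liminf_{n\to\infty}e^{\tau_1n}P(L_1\ge n,L_2=i)>0 .
\end{equation}
If, in addition, {\rm(D1)} or {\rm(D3)} holds and $\gamma_0,\gamma_2$ are finite at $a$, then
\begin{equation}
\label{eq:axis-exact}
\lim_{n\to\infty}e^{\tau_1n}P(L_1\ge n,L_2=i)\quad\mbox{exists in }(0,\infty).
\end{equation}
The symmetric statements hold along the second axis.
\end{theorem}

\begin{theorem}
\label{thm:marg}
Under the same assumptions, for every direction $c$,
\begin{equation}
\label{eq:marg}
\lim_{x\to\infty}\frac1x\log P(\br{c,L}\ge x)=-\alpha_c .
\end{equation}
If $\alpha_cc_k\ne\tau_k$ for $k=1,2$ and $\gamma_0,\gamma_1,\gamma_2$ are finite at $\alpha_cc$, then
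\begin{equation}
\label{eq:marg-exact}
\lim_{x\to\infty,\ x\in G_c}e^{\alpha_cx}P(\br{c,L}\ge x)\quad\mbox{exists in }(0,\infty).
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:compare}
These are Theorems 3.1--3.3 of \cite{KM}, with two differences.

(a) We drop the hypothesis that a Markov additive kernel is $1$-arithmetic, made there for \eqref{eq:axis-low} and \eqref{eq:axis-exact}, and the hypothesis $\gamma_k(\alpha_cc)\ne1$, made for \eqref{eq:marg-exact}. The further hypothesis $\gamma(\alpha_cc)=1$ is automatic by Lemma~\ref{lem:D0}(b).

(b) Finiteness of the $\gamma_j$ is not stated in \cite{KM}, although it is used, for instance at the end of Appendix C there. It does not follow from (i)--(iv), and nothing is lost by stating it. We have just seen that (v) is necessary for Theorem~\ref{thm:domain}. Appendix~\ref{app:nec} shows that finiteness at $a$ is then necessary for \eqref{eq:axis-exact}, and finiteness at $\alpha_cc$ for \eqref{eq:marg-exact}. All these conditions hold if the $\gamma_j$ are finite on $\ol\Gamma$, which is part of Assumption (A3) of \cite{IR}.
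\end{remark}

\section{Proofs of the theorems}
\label{sec:proofs}

We first set up the change of measure and the renewal lemma. We then derive the upper bound and four lower bounds, from which the theorems are read off.

\subsection{Occupation measure and renewal theorem}

Let $U\subset S$ be nonempty. Splitting the stationary chain at its last visit to $U$ gives the standard identity
\begin{equation}
\label{eq:last}
\nu(y)=\sum_{x\in U}\nu(x)\sum_{\ell\ge1}P_x\big(L(\ell)=y,\ L(1),\dots,L(\ell)\notin U\big),\qquad y\in S\setminus U .
\end{equation}
For $\theta\in\partial\Gamma$, put $\nu_\theta(x)=e^{\br{\theta,x}}\nu(x)$. We use two tilted walks $Z$, each with a region $R$, and write $\tP_z$ for the law of $Z$ started at $z$.
\begin{itemize}
\item The \emph{free walk} lives on $\Z^2$ and has the jump law $e^{\br{\theta,x}}P(X^{(+)}=x)$, whose mean is $\nabla\gamma(\theta)$. Here $R=S_+$.
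\item The \emph{half plane walk} is defined when also $\gamma_1(\theta)=1$, and lives on $\Z\times\Z_+$. It jumps like the free walk, except on $\Z\times\{0\}$, where its jump law is $e^{\br{\theta,x}}P(X^{(1)}=x)$, with mean $\nabla\gamma_1(\theta)$. Here $R=S_+\cup S_1$.
\end{itemize}
If all steps of a path from $x$ to $y$ start in $R$, its probability for $Z$ is $e^{\br{\theta,y-x}}$ times its probability for $\{L(\ell)\}$. Let $\sigma$ be the first exit time of $Z$ from $R$. Then \eqref{eq:last} with $U=S\setminus R$ becomes, for every function $g\ge0$,
\begin{equation}
\label{eq:occ}
\sum_{y\in R}\nu_\theta(y)g(y)=\sum_{z\in R}\beta(z)\,\tE_z\sum_{0\le\ell<\sigma}g(Z(\ell)),
\qquad \beta(z)=e^{\br{\theta,z}}\sum_{x\in U}\nu(x)p(x,z).
\end{equation}
The total mass of $\beta$ satisfies
\begin{equation}
\label{eq:mass}
\sum_{z\in R}\beta(z)\le\sum_{j:\,S_j\subset U}\gamma_j(\theta)\varphi_j(\theta).
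\end{equation}
Moreover,
\begin{equation}
\label{eq:B}
B:=\sum_{z\in R}\beta(z)\tP_z(\sigma=\infty)>0\quad\mbox{if $\tP_y(\sigma=\infty)>0$ for some $y\in R$.}
\end{equation}
Indeed, $\nu_\theta(y)>0$, so by \eqref{eq:occ} the point $y$ can be reached inside $R$ from some $z$ with $\beta(z)>0$.

We need the key renewal theorem on the line in the following form (see \cite[Sections XI.1 and XI.9]{F}, and \cite[Section 24]{S} for the lattice case). Let $F$ be a distribution on $\R$ with finite positive mean, and let $G$ be the closed group generated by its support. Let $f(w)=e^{-\alpha w}1(w\ge0)$ with $\alpha>0$. If $G=\Z$, we also allow $f(w)=1(w=0)$. Then
\[
u(x)=\sum_{j\ge0}\int f(w-x)\,F^{*j}(dw)
\]
is bounded, and it tends to a constant $\kappa\in(0,\infty)$ as $x\to\infty$ in $G$.

\begin{lemma}
\label{lem:renewal}
Let $\{W_j\}$ be $G$-valued and adapted to a filtration $\{\mathcal F_j\}$, and let $W_{j+1}-W_j$ have law $F$ and be independent of $\mathcal F_j$. For any stopping time $N\le\infty$, the quantity $E\sum_{0\le j<N}f(W_j-x)$ is at most $\sup u$, and it tends to $\kappa P(N=\infty)$ as $x\to\infty$ in $G$.
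\end{lemma}

\begin{proof}
By the strong Markov property it equals $Eu(x-W_0)-E(u(x-W_N);N<\infty)$. Apply bounded convergence.
\end{proof}

\subsection{Drift inequality and upper bounds}

\begin{lemma}
\label{lem:upper}
Under {\rm(v)}, $\varphi$ is finite on $\D_0$.
\end{lemma}

\begin{proof}
By symmetry we may assume (D1) or (D2), so that $b_1<\tau_1$ and $b_2=\tau_2$. By Lemma~\ref{lem:D0}(a) it suffices to prove $\varphi(\eta)<\infty$ for $\eta\in\Gamma$ with $\eta<\tau$. Lemma~\ref{lem:tau}(b) provides $\eta'\in\Gamma\cap\Gamma_1$ with $\eta'<\tau$ and $\eta'_1>\max(\eta_1,b_1)$. By Lemma~\ref{lem:a}, we can then choose $\eta''\in\Gamma\cap\Gamma_2$ so close to $b$ that
\begin{equation}
\label{eq:dom}
\eta'_1>\max(\eta_1,\eta''_1),\qquad \eta''_2>\max(\eta_2,\eta'_2).
\end{equation}
Since $\Gamma\cap\Gamma_2$ is open, $\eta''_2<b_2$. Hence all three points lie in $\D_0$. Put
\[
V(x)=e^{\br{\eta,x}}+e^{\br{\eta',x}}+e^{\br{\eta'',x}} .
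\]
The ratio $E_xV(L(1))/V(x)$ is finite by (v). On $S_+$ it is at most $\max(\gamma(\eta),\gamma(\eta'),\gamma(\eta''))<1$. By \eqref{eq:dom}, it tends to $\gamma_1(\eta')<1$ along $S_1$ and to $\gamma_2(\eta'')<1$ along $S_2$. Thus there are $r\in(0,1)$ and $C<\infty$ such that
\[
E_xV(L(1))\le rV(x)+C,\qquad x\in S .
\]
Iteration gives $E_0V(L(\ell))\le V(0)+C/(1-r)$ for all $\ell$. Since $L(\ell)$ converges in law to $L$, Fatou's lemma yields $\varphi(\eta)\le EV(L)<\infty$.
\end{proof}

\begin{remark}
\label{rem:exist}
For $\eta>0$ the bound on $E_0V(L(\ell))$ shows that the laws of $L(\ell)$ are tight. So this argument also proves that $\nu$ exists.
\end{remark}

Applying Lemma~\ref{lem:upper} at the points given by Lemma~\ref{lem:tau}(b), we obtain
\begin{equation}
\label{eq:row}
E(e^{tL_k};L_{3-k}=i)<\infty,\qquad t<\tau_k,\quad i\in\Z_+,\quad k=1,2 .
\end{equation}

\subsection{Lower bounds and exact asymptotics}

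We assume (v) from now on. The first lemma concerns paths which escape through the interior.

\begin{lemma}
\label{lem:int}
Let $\theta\in\partial\Gamma$ and $\nabla\gamma(\theta)>0$. Then $\varphi(\theta)=\infty$. If $\theta=\alpha c$ for a direction $c$ and $\alpha>0$, then $e^{\alpha x}P(\br{c,L}\ge x)$ has a positive lower limit as $x\to\infty$ in $G_c$. It converges to a finite limit if, in addition, $\theta<\tau$ and $\gamma_0,\gamma_1,\gamma_2$ are finite at $\theta$.
\end{lemma}

\begin{proof}
Use the free walk. Both of its coordinates tend to $+\infty$, so their infima are finite, and $\tP_y(\sigma=\infty)>0$ when $y_1,y_2$ are large. Hence $B>0$ by \eqref{eq:B}, and \eqref{eq:occ} with $g=1$ gives $\varphi(\theta)=\infty$.

If $\theta=\alpha c$, then $W_\ell=\br{c,Z(\ell)}$ is a random walk with positive mean and $G=G_c$. With $f(w)=e^{-\alpha w}1(w\ge0)$, formula \eqref{eq:occ} reads
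\[
e^{\alpha x}P(\br{c,L}\ge x,L\in S_+)=\sum_{z\in R}\beta(z)\,\tE_z\sum_{0\le\ell<\sigma}f(W_\ell-x).
\]
By Lemma~\ref{lem:renewal} and Fatou's lemma, the lower limit is at least $\kappa B$. Under the additional assumptions, \eqref{eq:row} gives $\nu_\theta(S\setminus S_+)<\infty$, and $\beta$ has finite mass by \eqref{eq:mass}. The right side then tends to $\kappa B<\infty$ by dominated convergence. The boundary of $S$ contributes at most $\nu_\theta(\{y\in S\setminus S_+;\br{c,y}\ge x\})$, which tends to zero.
\end{proof}

Next come paths which keep returning to the first axis.

\begin{lemma}[Jitter]
\label{lem:jitter}
Let $a_1<\tmax1$ and $i\in\Z_+$. Then $e^{a_1n}\nu(n,i)$ has a positive lower limit as $n\to\infty$. It converges to a finite limit if, in addition, $a_2<\tau_2$ and $\gamma_0,\gamma_2$ are finite at $a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:a} we may use the half plane walk with $\theta=a$. Its height $Z_2$ is a Markov chain on $\Z_+$. It is irreducible, since it can rise from every state and fall by one from every positive state. Its mean jump is finite at $0$, and equals $\partial_2\gamma(a)<0$ elsewhere by (2d). So it is positive recurrent.

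Let $T_0<T_1<\cdots$ be the times at which $Z_2=i$. Then $W_j=Z_1(T_j)$ is a random walk. Let $n_1,n_+\in(0,\infty)$ be the mean numbers of steps taken on and off the axis during a cycle from $T_0$ to $T_1$. By Wald's identity, the jump of $W$ has a finite mean $\mu$, and
\[
(\mu,0)=n_+\nabla\gamma(a)+n_1\nabla\gamma_1(a).
\]
The inner product with $a$ gives $a_1\mu>0$ by (2c), so $\mu>0$.

We claim that $G=\Z$. By (i), some finite sequence of interior jumps has sum $(1,0)$. Take a cycle which first climbs high enough and then descends one level at a time, and insert this sequence at its top. The result is another cycle, whose displacement is larger by one. This proves the claim.

For $T_j\le\ell\le T_{j+1}$ we have $Z_1(\ell)\ge W_j-(T_{j+1}-T_j)$, so $Z_1(\ell)\to\infty$ by the strong law. Hence $\tP_{(n,i)}(\sigma=\infty)>0$ for large $n$, and $B>0$. Let $N=\inf\{j;T_j\ge\sigma\}$. This is a stopping time for the histories of $Z$ up to the times $T_j$, and $\{N=\infty\}=\{\sigma=\infty\}$. By \eqref{eq:occ},
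\[
e^{a_1n+a_2i}\nu(n,i)=\sum_{z\in R}\beta(z)\,\tE_z\sum_{0\le j<N}1(W_j=n),\qquad n\ge1 .
\]
By Lemma~\ref{lem:renewal} and Fatou's lemma, the lower limit is at least $\kappa B$. Under the additional assumptions, $\beta$ has finite mass by \eqref{eq:mass} and \eqref{eq:row}, and the limit is $\kappa B<\infty$.
\end{proof}

In case (D2), the relevant paths climb along the second axis and then cross the interior. After tilting by $\tau$, every starting height has a weight bounded away from zero. By translation invariance, the sum over the starting heights is then bounded below by a renewal sum.

\begin{lemma}[Cascade]
\label{lem:cascade}
If {\rm(D2)} holds and $\tau_1<\tmax1$, then $\liminf_{n\to\infty}e^{\tau_1n}\nu(n,i)>0$ for each $i\in\Z_+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tau}(a), $\tau_2=b_2<\tmax2$. Hence Lemma~\ref{lem:jitter} for the second axis and the positivity of $\nu$ give
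\[
\epsilon:=\inf_{j\ge0}\nu_\tau(1,j)>0 .
\]
Start the free walk with $\theta=\tau$ at the origin. By Lemma~\ref{lem:tau}(a) and (2d), its drift satisfies $\partial_1\gamma(\tau)>0>\partial_2\gamma(\tau)$. Let $T_j$ be the first time at which $Z_2=-j$. Since $Z_2$ skips no level downward, $\tE_0T_1<\infty$, and $W_j=Z_1(T_j)$ is a random walk with mean $\partial_1\gamma(\tau)\tE_0T_1>0$. The insertion argument of the preceding proof shows that $G=\Z$. Put
\[
\rho=\inf\{\ell\ge1;Z_1(\ell)\le0\},\qquad N=\inf\{j;T_j\ge\rho\}.
\]
Then $\tP_0(N=\infty)=\tP_0(\rho=\infty)>0$, because $Z_1$ has positive drift.

Now apply \eqref{eq:last} with $U=\{x\in S;x_1\le1\}$. Let $n,j\ge1$. On the event $\{W_j=n,\,j<N\}$, consider the shifted path $(1,i+j)+Z(\ell)$, $0\le\ell\le T_j$. It starts in $U$, does not return to $U$, takes all its steps from $S_+$, and ends at $(n+1,i)$. Keeping only these paths, we get
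\[
\nu_\tau(n+1,i)\ge\sum_{j\ge1}\nu_\tau(1,i+j)\,\tP_0(W_j=n,\,j<N)\ge\epsilon\,\tE_0\sum_{0\le j<N}1(W_j=n).
\]
By Lemma~\ref{lem:renewal}, the right side tends to $\epsilon\kappa\tP_0(N=\infty)>0$.
\end{proof}

The last bound uses paths which rise with a small slope and then drop to height $i$.

\begin{lemma}[Bridge]
\label{lem:bridge}
For each $i\in\Z_+$, $\ \liminf_{n\to\infty}\frac1n\log P(L_1\ge n,L_2=i)\ge-\tmax1$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1/3)$ and let $\theta$ maximize $\theta_1+\epsilon\theta_2$ on $\ol\Gamma$. The free walk has drift $\lambda(1,\epsilon)$ for some $\lambda>0$, so $\tP_z(\sigma=\infty)>0$ for some $z\in S_+$. Let $\ell_n=\lfloor(1+3\epsilon)n/\lambda\rfloor$ and
\[
A_n=\{y\in S;\ (1+2\epsilon)n\le y_1\le(1+4\epsilon)n,\ \ i\le y_2\le2\epsilon n\}.
\]
Since $\nu(y)\ge\nu(z)P_z(L(\ell_n)=y)$, the strong law gives
\[
\nu_\theta(A_n)\ge\nu_\theta(z)\tP_z(Z(\ell_n)\in A_n,\ \sigma=\infty)\longrightarrow\nu_\theta(z)\tP_z(\sigma=\infty)>0 .
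\]
On $A_n$ we have $\br{\theta,y}\le(\tmax1+6M\epsilon)n$, where $M=\max_{\eta\in\ol\Gamma}\|\eta\|$. Therefore
\[
\liminf_{n\to\infty}\frac1n\log\nu(A_n)\ge-\tmax1-6M\epsilon .
\]
Some row of $A_n$, say at height $h$, has $\nu$-mass at least $\nu(A_n)/(2\epsilon n+1)$. A downward step from $S_+$ has probability $q=P(X^{(+)}_2=-1)>0$, and it lowers the first coordinate by at most one. Thus $h-i\le2\epsilon n$ such steps lead from that row into $\{y_1\ge n,\,y_2=i\}$. By stationarity,
\[
P(L_1\ge n,L_2=i)\ge q^{2\epsilon n}\,\nu(A_n)/(2\epsilon n+1).
\]
Take logarithms, divide by $n$, and let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

The last three lemmas cover all cases. If $\tau_1=\tmax1$, Lemma~\ref{lem:bridge} applies. If $\tau_1<\tmax1$, then Lemma~\ref{lem:cascade} applies under (D2), and Lemma~\ref{lem:jitter} applies under (D1) and (D3), where $\tau_1=a_1$. By symmetry,
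\begin{equation}
\label{eq:low}
\liminf_{n\to\infty}\frac1n\log P(L_k\ge n,L_{3-k}=i)\ge-\tau_k,\qquad i\in\Z_+,\quad k=1,2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:domain}}

By \eqref{eq:row} and \eqref{eq:low} with $i=0$, $\varphi_k(t)$ is finite for $t<\tau_k$ and infinite for $t>\tau_k$. Lemma~\ref{lem:upper} gives $\D_0\subset\D$. If the convex set $\D$ were larger, it would contain a boundary point $\theta$ of $\D_0$. We cannot have $\theta_k=\tau_k$, because $\D$ is open and $\varphi\ge\varphi_k$. But then $\varphi(\theta)=\infty$ by Lemmas~\ref{lem:D0}(b) and \ref{lem:int}, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:axis}}

Markov's inequality, \eqref{eq:row} and \eqref{eq:low} give \eqref{eq:axis}. Lemmas~\ref{lem:jitter} and \ref{lem:cascade} give \eqref{eq:axis-low}. We have $\tau_1=a_1$ and $a_2<\tau_2$ under (D1) by definition, and under (D3) by the symmetric form of Lemma~\ref{lem:tau}(a). So, under the hypotheses of \eqref{eq:axis-exact}, Lemma~\ref{lem:jitter} shows that $e^{\tau_1n}\nu(n,i)$ has a limit in $(0,\infty)$. Since $\tau_1>0$, summation over the tail gives \eqref{eq:axis-exact}. \qed

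\subsection{Proof of Theorem~\ref{thm:marg}}

By Markov's inequality and Lemma~\ref{lem:upper}, the upper limit in \eqref{eq:marg} is at most $-\alpha_c$. If $\alpha_cc_k=\tau_k$ for some $k$, then $c_k>0$ and
\[
P(\br{c,L}\ge x)\ge P(L_k\ge\lceil x/c_k\rceil,\ L_{3-k}=0),
\]
so \eqref{eq:low} gives the matching lower bound. Otherwise, $\alpha_cc$ is a boundary point of $\D_0$ of the second kind in Lemma~\ref{lem:D0}(b). Lemma~\ref{lem:int} then gives both \eqref{eq:marg-exact} and the lower bound along $G_c$. The lower bound extends to real $x$ by monotonicity. \qed

\section{Concluding remarks}
\label{sec:end}

The proof identifies the limits in Lemmas~\ref{lem:int} and \ref{lem:jitter} in terms of $\kappa B$. This is a renewal constant times the tilted flow which leaves $S\setminus R$ and never returns. Its positivity is immediate, whereas an analytic proof must exclude that a zero of a numerator cancels a pole.

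We have treated the three theorems of \cite{KM}, but not the remark made there that (iii) can be relaxed for the decay rates. Nor does our method give the polynomial corrections which arise when $\tau_k=\tmax{k}$. For such finer results we refer to \cite{IR}.

\appendix

\section{Proofs of Lemmas~\ref{lem:a}, \ref{lem:tau} and \ref{lem:D0}}
\label{app:geo}

\begin{proof}[Proof of Lemma~\ref{lem:a}]
There is $s\in\R$ such that $m_1+sm_2<0$ and $m^{(1)}_1+sm^{(1)}_2<0$. Under (III), any sufficiently negative $s$ will do. Under (I) and (II), $d_1<0$ means that $-m_1/m_2<-m^{(1)}_1/m^{(1)}_2$, and we take $s$ between these two numbers. Hence $\epsilon(1,s)\in\Gamma\cap\Gamma_1$ for all small $\epsilon>0$, and $a_1>0$.

By convexity, every $t\in(0,a_1)$ is the first coordinate of a point of $\Gamma\cap\Gamma_1$. Since $\gamma_1$ increases in $\theta_2$, (2d) shows that
\begin{equation}
\label{eq:above}
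\mbox{for $0<t<a_1$, all points slightly above $(t,\ul\xi_2(t))$ lie in $\Gamma\cap\Gamma_1$.}
\end{equation}
So $a$ is in the closure of $\Gamma\cap\Gamma_1$, and $\gamma_1(a)\le1$ by Fatou's lemma. Suppose that $a_1<\tmax1$ and $\gamma_1(a)<1$. Then a point slightly above $a$ lies in the open set $\Gamma\cap\Gamma_1$, contrary to the definition of $a_1$. Finally, no point above $a$ is in the closure: there $\gamma>1$ if $a_1=\tmax1$, and $\gamma_1>1$ otherwise.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tau}]
(a) Clearly (D1) excludes (D2) and (D3). If (D1) fails, then $b_2\le a_2$ or $a_1\le b_1$, and by symmetry we consider the first case. Since $\ul\xi_2(0)\le0<b_2\le\ul\xi_2(a_1)$, there is $t\in(0,a_1]$ with $\ul\xi_2(t)=b_2$. At the positive point $(t,b_2)$ we have $\partial_2\gamma\le0$ by (2d), and hence $\partial_1\gamma>0$ by (2c). So the points slightly to its left lie in $\Gamma$. This gives $t=\ol\xi_1(b_2)>b_1$ and $b_2<\tmax2$. Thus (D2) holds, (D3) fails, and $\tau=(t,b_2)$ has the stated properties.

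(b) Let $k=1$. By (a) and its symmetric form, in all three cases $\tau_1\le a_1$, $\ul\xi_2(\tau_1)\le\tau_2$ and $\ul\xi_2(0)\le0<\tau_2$. By convexity, $\ul\xi_2(t)<\tau_2$ for $0<t<\tau_1$. Now use \eqref{eq:above}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:D0}]
(a) Consider $\Gamma$ and the four half planes $\{\eta_k>\theta_k\}$, $\{\eta_k<\tau_k\}$, $k=1,2$. By Helly's theorem, these five convex sets have a common point if every three of them do. The four half planes meet because $\theta<\tau$. The set $\Gamma$ meets $\{\eta_1>\theta_1,\eta_2>\theta_2\}$ because $\theta\in\Gamma_{\max}$. For each $k$, it meets $\{\eta_k>\theta_k,\eta<\tau\}$ by Lemma~\ref{lem:tau}(b). This covers all triples.

(b) We have $\theta\le\tau$. Suppose that $\theta<\tau$. Since $\theta\notin\D_0$, the set $\Gamma$ misses the quadrant $\{\eta;\eta>\theta\}$. Separating the two sets, we find a nonzero $v\ge0$ with $\br{v,\eta}\le\br{v,\theta}$ for all $\eta\in\ol\Gamma$. Since $\theta_k<\tau_k\le\tmax{k}$ for both $k$, we must have $v>0$. As $\theta$ is a limit of points of $\Gamma_{\max}$, compactness gives $\eta\in\ol\Gamma$ with $\eta\ge\theta$, and $v>0$ forces $\eta=\theta$. So $\theta$ maximizes $\br{v,\cdot}$ on $\ol\Gamma$. Hence $\theta\in\partial\Gamma$, and $\nabla\gamma(\theta)$ is a positive multiple of $v$.
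\end{proof}

\section{Necessity of the finiteness conditions}
\label{app:nec}

We first show that (v) does not follow from the other assumptions. Take a stable model satisfying (i)--(iv), such as two independent $M/M/1$ queues after uniformization. Replace $X^{(0)}$ by a vector with independent coordinates such that $P(X^{(0)}_k\ge n)=e^{-\epsilon n}$, where $0<\epsilon<\alpha_{(1,0)}$. Conditions (i)--(iv) and stability still hold, and $\tau$ and $\D_0$ are unchanged. However,
\[
P(L_1\ge n,L_2=0)\ge\nu(0)(1-e^{-\epsilon})e^{-\epsilon n}.
\]
Since $\epsilon<\alpha_{(1,0)}\le\tau_1$, this contradicts each of $\D=\D_0$, \eqref{eq:axis} and \eqref{eq:marg}.

Now assume (v). Stationarity gives
\begin{equation}
\label{eq:stat}
(1-\gamma(\theta))\varphi_+(\theta)=\sum_{j=0}^2(\gamma_j(\theta)-1)\varphi_j(\theta),\qquad\theta\in\D_0 .
\end{equation}
Suppose that $\alpha_cc<\tau$ and that \eqref{eq:marg-exact} holds. Put $\theta=tc$ and let $t\uparrow\alpha_c$. Then $\varphi_+(\theta)=O(1/(\alpha_c-t))$ and $1-\gamma(\theta)=O(\alpha_c-t)$, so the left side of \eqref{eq:stat} is bounded. Each $\varphi_j(\theta)$ on the right has a finite positive limit. Hence each $\gamma_j(\theta)$ is bounded, and $\gamma_j(\alpha_cc)<\infty$ by Fatou's lemma.

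Finally, suppose that (D1) or (D3) holds, that $\tau_1<\tmax1$, and that \eqref{eq:axis-exact} holds for $i=0$. Put $\theta=(t,\ul\xi_2(t))\in\D_0$ and let $t\uparrow a_1$. The left side of \eqref{eq:stat} vanishes. The term $j=1$ is bounded, because $\varphi_1(t)=O(1/(a_1-t))$ and $\gamma_1(\theta)-1=O(a_1-t)$. Since $a_2<\tau_2$, the same reasoning shows that $\gamma_0(a)$ and $\gamma_2(a)$ are finite.

\end{document}
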